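\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title{Compact Lie groups as framed boundaries:\\ odd primes and small simple factors}
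\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Becker and Schultz conjectured that a compact Lie group of rank larger than about $10$ bounds as a framed manifold. We prove two cases of this conjecture, both for groups of arbitrary isogeny type. First, we determine the odd-primary bordism class of every compact connected Lie group with no simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$. It vanishes in rank greater than $10$, and this bound is sharp. Second, we show that for each $m$, all but finitely many compact connected Lie groups whose simple factors have rank at most $m$ are framed boundaries. We do not settle the conjecture at the prime $2$ for groups with a large simple factor.
\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group of dimension $d$. Left translation of a basis of its Lie algebra trivializes its tangent bundle, and so the Pontryagin--Thom construction gives an element
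\[
[G]\in \pi_d\Sph,
\]
well defined up to sign. The circle gives the Hopf element $\eta$, and $SU(2)$ gives $\nu$. Several less obvious elements arise in the same way. The groups
\[
SU(3),\quad Sp(2),\quad G_2,\quad SU(4),\quad Sp(3)
\]
represent $\bar\nu$, $\beta_1$, $\kappa$, $\eta\kappa$ and $\sigma^3+\eta\bar\kappa$, respectively (see \cite{Min18} for proofs and references).

The problem of deciding when $[G]$ vanishes goes back to Gershenson \cite{Ger}. Work of Atiyah and Smith \cite{AS} and of Knapp \cite{Knapp} showed that groups of large rank lie in high Adams filtration. Their classes also have small order:

\begin{thm}[Ossa \cite{Ossa}]\label{thm:ossa}
If $G$ is a compact connected Lie group of positive dimension, then $72[G]=0$.
\end{thm}

One expects that much more is true.

\begin{conj}[Becker--Schultz \cite{BS}]\label{conj:BS}
There is an integer $r_0$ such that $[G]=0$ for every compact Lie group $G$ of rank at least $r_0$.
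\end{conj}

The value suggested for $r_0$ is approximately $10$; see the introduction of \cite{Min07}. All components of $G$ are isomorphic as framed manifolds, so we may assume that $G$ is connected. There are finitely many compact connected Lie groups of each rank. The conjecture therefore says that all but finitely many of them bound.

\subsection{Motivation: central quotients}

Much of the later work concerns simple groups. Minami treated the $3$-components of the classical simple groups in \cite{Min03,Min07}, and a vanishing theorem for simple groups outside low ranks is stated in \cite{Min16}.

Information about simple groups does not determine $[G]$ in general. The class is multiplicative for direct products, but it is not an invariant of the Lie algebra: for instance, $[SO(3)]=2\nu$. A general $G$ is the quotient of a product of simple groups and circles by a finite central subgroup. At a prime dividing the order of that subgroup, the product formula does not apply.

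\begin{example}\label{exm:codes}
The connected groups with Lie algebra $\mathfrak{su}(2)^N$ are the quotients $SU(2)^N/Z$, where $Z\subset (\ZZ/2)^N$ is an arbitrary subgroup. When $Z=0$, the class is $\nu^N$, which vanishes for $N\geq 4$. For other $Z$, the group need not have any proper direct factor. At the prime $3$, the same difficulty arises for factors of type $SU(3k)$.
\end{example}

The results of this paper hold for all central quotients.

\subsection{Outline of results}

\subsubsection{Odd primes}

Let $\alpha_1\in\pi_3\Sph$ and $\beta_1\in \pi_{10}\Sph$ be the usual elements of order $3$.

\begin{thmx}\label{thm:odd}
Let $G$ be a compact connected Lie group of positive dimension.
\begin{enumerate}
\item Suppose that $G$ is not semisimple, or that it has a simple factor of one of the types
\[
A_n\ (n\geq 2),\qquad B_n\ (n\geq 3),\qquad C_n\ (n\geq 3),\qquad D_n\ (n\geq 4),\qquad G_2.
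\]
Then the odd-primary component of $[G]$ is zero.
\item Suppose that $G$ is locally isomorphic to $Sp(1)^a\times Sp(2)^b$. Then the odd-primary component of $[G]$ is $\pm\alpha_1^a\beta_1^b$. It is nonzero exactly when $a=0$ and $b\leq 5$, or $a=1$ and $b\leq 2$.
\end{enumerate}
In particular, if $G$ has no simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$ and has rank greater than $10$, then $[G]$ vanishes after inverting $2$. The group $Sp(2)^5$ shows that $10$ cannot be lowered.
\end{thmx}

\begin{rem}
For $SU(n)$, $SO(n)$ and $Sp(n)$ themselves, the conclusion is already in the literature (see \cite{Min03,Min07} and the references there). The new case in part (1) is that of a factor $SU(3k)$ in an arbitrary central product. We give independent proofs of all the cases, and none of our arguments uses \cite{Min03,Min07,Min16}.
\end{rem}

For the symplectic and odd orthogonal groups, we twist the framing by multiples of the standard representation. This produces a polynomial with two reflection symmetries, whose centers differ because of the Adams conjecture. For a factor $SU(3k)$, we use $SU$-bordism and the Euler characteristic of $(S^6)^k$. The Adams conjecture was first applied to this problem by Ossa \cite{Ossa}, and the use of Euler characteristics is close in spirit to the fixed point indices of \cite{BS}.

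\subsubsection{Small simple factors}

Our second result is integral, and it includes the exceptional types.

\begin{thmx}\label{thm:small}
For every $m\geq 1$ there is an integer $r(m)$ with the following property. If $G$ is a compact connected Lie group of rank at least $r(m)$, and every simple factor of $G$ has rank at most $m$, then $[G]=0$. One may take $r(1)=7$.
\end{thmx}

For general $m$, the proof uses the nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS}, and we obtain no explicit value of $r(m)$.

\begin{cor}\label{cor:reduce}
Conjecture \ref{conj:BS} is equivalent to the assertion that the $2$-component of $[G]$ vanishes for every compact connected $G$ having a simple factor of sufficiently large rank.
\end{cor}

\begin{rem}
These results fall short of Conjecture \ref{conj:BS}: we do not prove the assertion in Corollary \ref{cor:reduce}. We also do not determine the $3$-components of $[F_4]$, $[E_6]$, $[E_7]$ and $[E_8]$.
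\end{rem}

\subsubsection*{Outline of paper}
Section \ref{sect:prelim} expresses $[G]$ and its twists in terms of transfer maps. Section \ref{sect:sp} treats the symplectic and orthogonal groups. Section \ref{sect:su} treats unitary factors and completes the proof of Theorem \ref{thm:odd}. Theorem \ref{thm:small} is proved in Section \ref{sect:small}, and its proof depends only on Section \ref{sect:prelim}.

\section{Transfers and framings}\label{sect:prelim}

This section collects standard facts in the form in which we need them.

\subsection{Stable cohomotopy}

\begin{notation}
For a space $X$, let $\pi^*(X)=[\Sigma^\infty X_+,\Sigma^*\Sph]$ be its unreduced stable cohomotopy ring. For a closed stably framed $d$-manifold $M$, evaluation on the fundamental class gives a homomorphism
\[
\int_M\colon \pi^{-k}(M)\to \pi_{d+k}\Sph,
\]
and $\int_M 1$ is the bordism class of $M$. A Lie group $G$ always carries its left invariant framing, and $\fg$ denotes its adjoint representation.

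We write $X^\xi$ for the Thom spectrum of a virtual bundle $\xi$. A virtual representation of $H$ and the associated virtual bundles over $BH$ and $G/H$ are denoted by the same letter.
\end{notation}

The following is immediate from the existence of relative cup products.

\begin{lem}\label{lem:cover}
Let $X=U_0\cup\dots\cup U_k$ be an open cover. Let $x_0,\dots,x_k$ be classes in a multiplicative cohomology theory of $X$ such that $x_i$ vanishes on $U_i$. Then $x_0\cdots x_k=0$. \qed
\end{lem}

Let $p$ be an odd prime and $X$ a finite connected complex. The oriented $p$-local stable spherical fibrations of rank zero on $X$ form a finite abelian $p$-group $F_p(X)$. In particular, the natural homomorphism $\widetilde K(X)\to F_p(X)$ extends to $\widetilde K(X)_{(p)}$. We use the Adams conjecture in the following form.

\begin{thm}[Quillen \cite{Quillen}]\label{thm:adams}
For $x\in \widetilde K(X)$, the image of $\psi^2x-x$ in $F_p(X)$ is zero.
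\end{thm}

\subsection{Transfers}

Let $f\colon E\to B$ be a bundle of closed manifolds with compact Lie structure group and vertical tangent bundle $T_f$. For each virtual bundle $\xi$ on $B$, the fiberwise Pontryagin--Thom collapse gives a \emph{transfer}
\[
B^\xi\to E^{\xi-T_f}.
\]
Transfers are compatible with pullback, composition and products. When $B$ is a point and $\xi=0$, the transfer is the fundamental class $\Sph\to E^{-TE}$. When $E=S(V)$ is the sphere bundle of a vector bundle, the transfer is, up to sign, the last map of the cofiber sequence
\begin{equation}\label{eqn:cofib}
S(V)^{\xi-V}\to B^{\xi-V}\to B^{\xi}\to \Sigma\, S(V)^{\xi-V}.
\end{equation}

For the rest of this section, $G$ is compact and connected.

\begin{defn}
For a real representation $W$ of $G$, let $J_W\in \pi^0(G)^\times$ be the unit given by the action of $G$ on the sphere $S^W$.
\end{defn}

\begin{lem}\label{lem:factor}
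Let $K\subset H\subset G$ be closed subgroups, and let $W$ be a real representation of $G$. Up to sign, $\int_G J_W^{-1}$ is a composite
\[
S^W\to (G/H)^{W-\fg/\fh}\to BH^{W-\fg/\fh}\to BK^{W-\fg/\fk}\to S^{W-\fg}.
\]
Here the second map is induced by the classifying map of $G\to G/H$, and the last two maps are transfers.
\end{lem}

\begin{proof}
The tangent bundle of $G/H$ is $G\times_H\fg/\fh$. The isomorphism
\[
G\times_HW\cong G/H\times W,\qquad [g,w]\mapsto (gH,gw),
\]
identifies $(G/H)^{W-\fg/\fh}$ with $S^W\wedge (G/H)^{-\fg/\fh}$. We take the first map to be the smash product of $S^W$ with the fundamental class.

Since transfers are compatible with pullback and composition, the whole composite is the same as the one obtained for $H=K=1$. In that case the identification of the tangent bundle is the left invariant framing, and the identification of the Thom spectra applies $g^{-1}$ to $S^W$ over the point $g$. The result is $\int_GJ_W^{-1}$.
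\end{proof}

\begin{lem}\label{lem:inv}
Let $\iota\colon G\to G$ be inversion. For $\phi\in\pi^0(G)$, we have
\[
\int_G\iota^*\phi=\pm\int_G J_{\fg}^{-1}\phi .
\]
Moreover, the right invariant framing of $G$ represents $\pm[G]$.
\end{lem}

\begin{proof}
Inversion carries the left invariant framing to the negative of the right invariant one. Up to sign, $\int_G\iota^*\phi$ is therefore the integral of $\phi$ for the right invariant framing. The right trivialization $T_gG\to\fg$ is the left trivialization followed by $\mathrm{Ad}_g$, and $\mathrm{Ad}$ acts on $S^{-\fg}$ by $J_\fg^{-1}$.
\end{proof}

\subsection{Maximal tori and coverings}

Let $t\colon \Sigma\Sigma^\infty\CP^\infty_+\to \Sph$ be the transfer of the universal circle bundle. A complex line bundle $L$ on $X$ determines, by pullback, a class $t(L)\in\pi^{-1}(X)$. The next description of $[G]$ is well known (cf.\ \cite{Knapp,Ossa}).

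\begin{lem}\label{lem:torus}
Let $T\subset G$ be a maximal torus. Let $L_1,\dots,L_r$ be the line bundles on $G/T$ associated with a basis of the character group of $T$. There is a stable framing of $G/T$ for which
\[
[G]=\pm\int_{G/T}t(L_1)\cdots t(L_r).
\]
\end{lem}

\begin{proof}
The isomorphisms $T(G/T)\oplus\ft\cong G\times_T\fg\cong G/T\times\fg$ give a stable framing of $G/T$. Together with the trivialization of the vertical tangent bundle of $G\to G/T$ given by the action of $T$, it induces the right invariant framing of $G$. The bundle $G\to G/T$ is the fiber product of the circle bundles of the $L_k$, so the transfer of $1$ along it is $t(L_1)\cdots t(L_r)$. Now apply Lemma \ref{lem:inv}.
\end{proof}

\begin{cor}\label{cor:nonss}
If $G$ is not semisimple, then $2[G]=0$.
\end{cor}

\begin{proof}
The intersection $T\cap [G,G]$ is a maximal torus of $[G,G]$, and $G/[G,G]=T/(T\cap[G,G])$. Hence the characters of $G$ form a nonzero direct summand of the character group of $T$. We may thus assume that $L_1$ comes from a character of $G$. Then $L_1$ is trivial, so $t(L_1)$ comes from $\pi_1\Sph=\ZZ/2$.
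\end{proof}

\begin{lem}\label{lem:covering}
Let $\widetilde G\to G$ be a finite covering of compact connected Lie groups with kernel $Z$. If the prime $p$ does not divide $|Z|$, then $[\widetilde G]=\pm|Z|\cdot[G]$ after localization at $p$.
\end{lem}

\begin{proof}
The framing of $\widetilde G$ is pulled back from $G$, so $[\widetilde G]$ is the integral over $G$ of the transfer of $1$. This class is pulled back from a map $\Sigma^\infty BZ_+\to\Sph$. Since $\Sigma^\infty BZ$ is $p$-locally trivial, that map is $p$-locally the constant $|Z|$.
\end{proof}

\begin{notation}\label{ntn:factor}
Fix a simple ideal of $\fg$. Let $G_1$ be the corresponding simply connected group, and let $G'\subset G$ be the identity component of the centralizer of the ideal. Multiplication gives a finite covering
\[
G_1\times G'\to G.
\]
Its kernel $Z$ is central and meets $G'$ trivially, so $Z$ projects injectively to the center of $G_1$.
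\end{notation}

Lemma \ref{lem:covering} and the product formula now give:

\begin{cor}\label{cor:split}
If the center of $G_1$ has order prime to $3$ and $[G_1]$ is $3$-locally zero, then $[G]$ is $3$-locally zero. \qed
\end{cor}

\section{Symplectic and orthogonal groups}\label{sect:sp}

The goal of this section is the following.

\begin{thm}\label{thm:sp}
Let $p$ be an odd prime and $n\geq 3$. The classes $[Sp(n)]$, $[SO(2n+1)]$ and $[SO(2n)]$ are $p$-locally zero.
\end{thm}

The case of $SO(2n)$ is elementary. Conjugation by a reflection is an automorphism whose $(-1)$-eigenspace on the Lie algebra has dimension $2n-1$. It carries a left invariant framing to one of the opposite orientation, so $2[SO(2n)]=0$.

For the rest of the section, $G$ is $Sp(n)$ or $SO(2n+1)$, with $n\geq 1$. Let $\Gamma$ be its standard complex representation, of dimension $2n$ or $2n+1$ respectively. Let $J=J_\Gamma$ be the unit attached to the underlying real representation.

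\subsection{A polynomial of twisted framings}

We first show that $\int_GJ^{-a}$ is a polynomial in $a$. The proof uses the covers by omitted eigenvalues that appear in the study of the Lusternik--Schnirelmann category of unitary groups \cite{Singhof}.

\begin{lem}\label{lem:nilp}
We have $(J^{-1}-1)^{n+1}=0$ in $\pi^0(G)$.
\end{lem}

\begin{proof}
Choose distinct points $z_0,\dots,z_n$ of the open upper half of the unit circle. Let $U_i\subset G$ consist of the elements which do not have $z_i$ as an eigenvalue on $\Gamma$. The eigenvalues of an element of $G$ are closed under complex conjugation, so at most $n$ of them lie in the open upper half circle. Hence the $U_i$ cover $G$.

The unitary matrices without the eigenvalue $z_i$ form a contractible set containing the identity. Thus $J$ restricts to $1$ on $U_i$, and Lemma \ref{lem:cover} applies.
\end{proof}

The zeros of the polynomial come from stable splittings of classifying spaces.

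\begin{thm}[Snaith \cite{Snaith}, Mitchell--Priddy \cite{MP}]\label{thm:snaith}
For $m\geq 1$, the maps
\[
\Sigma^\infty BSp(m-1)_+\to \Sigma^\infty BSp(m)_+,\qquad \Sigma^\infty BO(m-1)_+\to \Sigma^\infty BO(m)_+
\]
admit retractions.
\end{thm}

\begin{lem}\label{lem:zeros}
We have $\int_GJ^{-a}=0$ for $1\leq a\leq n$.
\end{lem}

\begin{proof}
Define standard subgroups $K\subset H\subset G$ by
\[
(H,K)=\begin{cases}
(Sp(m),Sp(m-1)),\quad m=n-a+1, & \text{if } G=Sp(n),\\
(SO(m),SO(m-1)),\quad m=2(n-a+1), & \text{if } G=SO(2n+1).
\end{cases}
\]
Let $\gamma$ be the standard real representation of $H$, so that $BK\simeq S(\gamma)$ over $BH$.

The map $\Sigma^\infty BK_+\to\Sigma^\infty BH_+$ has a retraction. In the symplectic case this is Theorem \ref{thm:snaith}. In the orthogonal case $m-1$ is odd, so $SO(m-1)$ is a direct factor of $O(m-1)$. Theorem \ref{thm:snaith} then gives a stable retraction of the composite $BSO(m-1)\to BSO(m)\to BO(m)$, and hence of its first map. By (\ref{eqn:cofib}), the transfer
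\begin{equation}\label{eqn:null}
BH^\gamma\to\Sigma\Sigma^\infty BK_+
\end{equation}
is therefore null.

We now restrict representations to $H$ and ignore trivial summands. In the symplectic case, $a\Gamma$ becomes $a\gamma$ and $\fg/\fh$ becomes $(a-1)\gamma$. In the orthogonal case, they become $2a\gamma$ and $(2a-1)\gamma$. In both cases $a\Gamma-\fg/\fh$ differs from $\gamma$ by a trivial virtual representation. Lemma \ref{lem:factor} with $W=a\Gamma$ thus factors $\int_GJ^{-a}$ through a suspension of (\ref{eqn:null}).
\end{proof}

From now on we localize at an odd prime $p$. For $a\in\ZZ_{(p)}$, set
\[
J^{-a}=\sum_{k=0}^n\binom ak(J^{-1}-1)^k\in\pi^0(G)_{(p)},\qquad f(a)=\int_GJ^{-a}.
\]
By Lemma \ref{lem:nilp} and the Vandermonde identity, $a\mapsto J^{-a}$ is a homomorphism that extends the integral powers of $J^{-1}$. It takes values in the finite $p$-group $1+\widetilde\pi^0(G)_{(p)}$, in which roots of order prime to $p$ are unique.

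\begin{prop}\label{prop:binom}
For all $a\in\ZZ_{(p)}$, we have
\[
f(a)=(-1)^n\binom{a-1}{n}[G].
\]
In particular, $f(a)=(-1)^nf(n+1-a)$.
\end{prop}

\begin{proof}
Both sides have the form $\sum_{k=0}^n\binom ak c_k$ with $c_k\in\pi_*\Sph_{(p)}$. Such a function is determined by its values at $0,1,\dots,n$. The two sides agree at $0$ by definition, and at $1,\dots,n$ by Lemma \ref{lem:zeros}. The symmetry follows from $\binom{n-a}{n}=(-1)^n\binom{a-1}{n}$.
\end{proof}

\subsection{The second symmetry}

To apply Lemma \ref{lem:inv} to $f$, we express $J_\fg$ as a power of $J$.

\begin{lem}\label{lem:adjoint}
We have $J_\fg=J^{\,n+1/4}$ in $\pi^0(G)_{(p)}$.
\end{lem}

\begin{proof}
Pullback along $\Sigma G\to BG$ gives a ring homomorphism $R(G)\to K(\Sigma G)$ that commutes with Adams operations. Let $x\in\widetilde K(\Sigma G)$ be the reduced class of $\Gamma$. Then $x^2=0$, because $\Sigma G$ is a suspension.

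The complexified adjoint representation is $\mathrm{Sym}^2\Gamma$ for $Sp(n)$ and $\Lambda^2\Gamma$ for $SO(2n+1)$. Thus $2\fg_\CC=\Gamma^2\pm\psi^2\Gamma$, and its reduced class is
\[
4nx+\psi^2x\qquad\text{or}\qquad (4n+2)x-\psi^2x,
\]
respectively. By Theorem \ref{thm:adams}, both have the same image in $F_p(\Sigma G)$ as $(4n+1)x$.

Clutching identifies $F_p(\Sigma G)$ with $1+\widetilde\pi^0(G)_{(p)}$, and sends the class of a representation $W$ to $J_W$. The real representation underlying $2\fg_\CC$ is $4\fg$, so $J_\fg^4=J^{4n+1}$. Taking fourth roots proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp}]
We have $\iota^*J=J^{-1}$. Apply Lemma \ref{lem:inv} to $\phi=J^a$, and then use Lemma \ref{lem:adjoint} and the symmetry in Proposition \ref{prop:binom}. This gives
\[
f(a)=\pm f\left(n+\tfrac14-a\right)=\pm f\left(a+\tfrac34\right).
\]
Iterating four times, we obtain $[G]=f(0)=\pm f(3)$. If $n\geq3$, then $f(3)=0$ by Lemma \ref{lem:zeros}.
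\end{proof}

\section{Groups with a unitary factor}\label{sect:su}

In this section we prove:

\begin{thm}\label{thm:su}
Let $G$ be a compact connected Lie group whose Lie algebra has an ideal $\mathfrak{su}(n)$ with $n\geq 3$. Then $[G]$ is $3$-locally zero.
\end{thm}

There are two cases, according to whether $3$ divides $n$.

\subsection{The case $3\nmid n$}

Here $n\geq 4$, and by Corollary \ref{cor:split} we may assume that $G=SU(n)$. We regard $G$ as the boundary of a quaternionic disc bundle, as in \cite{AGP}, and show that its framing extends over that bundle up to $3$-local fiber homotopy equivalence.

\begin{prop}\label{prop:coprime}
If $n\geq4$ is prime to $3$, then $[SU(n)]$ is $3$-locally zero.
\end{prop}

\begin{proof}
Choose $e\in\{1,2\}$ with $en\equiv1\pmod 3$. Embed $H=SU(2)$ in $G=SU(n)$ by the sum of $e$ copies of its standard representation and a trivial representation. Let $\gamma$ be the standard representation of $H$, viewed as a real representation of dimension $4$. Set
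\[
X=G/H,\qquad \alpha=\gamma+\fg-\fh .
\]
Then $G\to X$ is the sphere bundle of $\gamma$. By Lemma \ref{lem:factor} with $W=0$, together with (\ref{eqn:cofib}), the class $[G]$ factors through
\[
X^{\gamma-\alpha}\xrightarrow{\ \partial\ }\Sigma\, G^{-\alpha}\xrightarrow{\ \Sigma\epsilon\ }\Sigma\, EH^{-\alpha}\simeq S^{1-\dim\alpha}.
\]
Here $\partial$ is the connecting map of $G^{-\alpha}\to X^{-\alpha}\to X^{\gamma-\alpha}$, and $\epsilon$ is induced by an $H$-map $G\to EH$. It suffices to show that $\epsilon$ extends $3$-locally over $X^{-\alpha}$.

Let $Y=X\cup CG$ be the mapping cone of $G\to X$. Since $EH$ is contractible, the map $G\to EH$ extends over the cone $CG$. This extends $X\to BH$ to a map $Y\to BH$, so $\alpha$ defines an oriented virtual bundle on $Y$. We claim that its class in $F_3(Y)$ is zero.

Let $y\in\widetilde K(Y)_{(3)}$ be the reduced class of the standard complex representation of $H$. The standard representation of $G$ gives a trivial bundle on $X$, so $ey$ vanishes on $X$. As $e$ is a unit, $y$ vanishes on $X$. It also vanishes on the cone, so $y^2=0$ by Lemma \ref{lem:cover}. Therefore
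\[
\psi^2y-y=(y^2+4y)-y=3y .
\]
The complexifications of $\gamma$, $\fg$ and $\fh$ are
\[
2(2+y),\qquad (n+ey)^2-1,\qquad (2+y)^2-1 .
\]
The reduced class of $\alpha_\CC$ is thus $2(en-1)y$, which is a multiple of $3y$. Its image in $F_3(Y)$ is zero by Theorem \ref{thm:adams}. This image is twice the class of $\alpha$, which proves the claim.

It follows that there is a map $u\colon Y^{-\alpha}\to S^{-\dim\alpha}_{(3)}$ which is a $3$-local equivalence on each fiber. Both $\epsilon$ and the restriction of $u$ to $G^{-\alpha}$ factor through the sphere $(CG)^{-\alpha}$, on which both are $3$-local equivalences. They therefore agree up to a unit of $\ZZ_{(3)}$. A unit multiple of $u|_{X^{-\alpha}}$ is the required extension.
\end{proof}

\subsection{The case $3\mid n$}

Now the unitary factor cannot be split off $3$-locally. We instead pass to a large subgroup $H$ for which $G/H$ is a lens space, and show that the first two maps of Lemma \ref{lem:factor} already compose to zero.

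\begin{notation}
Let $\gamma_k$ be the standard representation of $SU(k)$, and put $M_k=BSU(k)^{-\gamma_k}$.
\end{notation}

\begin{lem}\label{lem:MT}
Let $n$ be a positive multiple of $3$, and let $B$ be the classifying space of a torus. Then $\pi_1(M_{n-1}\wedge B_+)_{(3)}=0$.
\end{lem}

\begin{proof}
For $k\geq 2$ we have $BSU(k-1)\simeq S(\gamma_k)$, so (\ref{eqn:cofib}) gives a cofiber sequence
\begin{equation}\label{eqn:MT}
\Sigma^{-2}M_{k-1}\to M_k\to\Sigma^\infty BSU(k)_+ .
\end{equation}
Taking $k=n$ and smashing with $B_+$, we get an exact sequence
\[
\pi_0(M_n\wedge B_+)\xrightarrow{\ \chi\ }\ZZ\to\pi_1(M_{n-1}\wedge B_+)\to\pi_{-1}(M_n\wedge B_+).
\]
We show that $\chi$ is $3$-locally surjective and that the last group is $3$-locally zero.

A closed $2n$-manifold $V$ with an $SU(n)$-structure on its tangent bundle gives a map $\Sph\to V^{-TV}\to M_n$. By the Poincar\'e--Hopf theorem, $\chi$ sends this element to the Euler characteristic of $V$. Since $S^6=G_2/SU(3)$ has an $SU(3)$-structure, we may take $V=(S^6)^{n/3}$. Its Euler characteristic is $2^{n/3}$, a $3$-local unit.

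By (\ref{eqn:MT}), the maps in the sequence $M_n\to\Sigma^2M_{n+1}\to\Sigma^4M_{n+2}\to\cdots$ have $1$-connected cofibers. The colimit is $\Sigma^{-2n}MSU$, because negation is a self-equivalence of $BSU$. Hence
\[
\pi_{-1}(M_n\wedge B_+)\cong MSU_{2n-1}(B).
\]
The ring $MSU_*[1/2]$ is concentrated in even degrees \cite[Chapter X]{Stong}, and $B$ has only even-dimensional cells. So this group vanishes $3$-locally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:su}]
By Proposition \ref{prop:coprime} and Corollary \ref{cor:split}, we may assume that $3\mid n$. Write $G=(SU(n)\times G')/Z$ as in Notation \ref{ntn:factor}. The subgroup $SU(n-1)$ meets the center of $SU(n)$ trivially, so
\[
H=SU(n-1)\times G'
\]
meets $Z$ trivially and embeds in $G$. We have $\fg/\fh\cong\gamma_{n-1}\oplus\RR$, with $G'$ acting trivially. By Lemma \ref{lem:factor} with $W=0$, the class $[G]$ factors through
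\begin{equation}\label{eqn:lens}
\Sph\to (G/H)^{-\fg/\fh}\to BH^{-\fg/\fh}=\Sigma^{-1}M_{n-1}\wedge BG'_+ .
\end{equation}

The map $G/H\to BG'$ classifies the principal bundle
\[
G/SU(n-1)=(S^{2n-1}\times G')/Z\to S^{2n-1}/Z .
\]
Its structure group reduces to the image of $Z$ in $G'$. This image is central in the connected group $G'$, so it lies in a maximal torus $T'$. Thus (\ref{eqn:lens}) lifts to an element of $\pi_1(M_{n-1}\wedge BT'_+)$, which is $3$-locally zero by Lemma \ref{lem:MT}.
\end{proof}

\subsection{The odd-primary classification}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
By Theorem \ref{thm:ossa}, it is enough to work at the prime $3$.

For (1), Corollary \ref{cor:nonss} covers the groups that are not semisimple, and Theorem \ref{thm:su} covers type $A$. In the remaining types, the simply connected group $G_1$ has center of $2$-power order. By Corollary \ref{cor:split}, it suffices to show that $[G_1]$ is $3$-locally zero. For types $B$, $C$ and $D$, this follows from Theorem \ref{thm:sp} and Lemma \ref{lem:covering}. For $G_2$, it holds because $\pi_{14}\Sph$ is a $2$-group.

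For (2), the universal cover $Sp(1)^a\times Sp(2)^b\to G$ has degree a power of $2$. The $3$-components of $[Sp(1)]$ and $[Sp(2)]$ are $\pm\alpha_1$ and $\pm\beta_1$ (see \cite{BS,Min18}). By Lemma \ref{lem:covering}, the $3$-component of $[G]$ is $\pm\alpha_1^a\beta_1^b$. The list of nonzero cases now follows from the classical relations at the prime $3$,
\[
\alpha_1^2=0,\qquad \alpha_1\beta_1^2\neq0,\qquad \alpha_1\beta_1^3=0,\qquad \beta_1^5\neq0,\qquad \beta_1^6=0,
\]
due to Toda (see \cite[Appendix A3]{Ravenel}).

A group with no factor of type $F_4$, $E_6$, $E_7$ or $E_8$ falls under (1) or (2). In the nonzero cases its rank $a+2b$ is at most $10$.
\end{proof}

\section{Groups with small simple factors}\label{sect:small}

A central quotient of a product need not be a product, but its flag manifold always is. We prove Theorem \ref{thm:small} by showing that the integrand of Lemma \ref{lem:torus} vanishes on such a product. The line bundles are arbitrary, and each of them may involve all of the factors.

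\begin{prop}\label{prop:product}
For every $D\geq 1$ there is an integer $R(D)$ with the following property. Let $X_1,\dots,X_N$ be finite connected complexes of dimension at most $D$, and let $L_1,\dots,L_r$ be complex line bundles on $X=X_1\times\dots\times X_N$. If $r\geq N$ and $r\geq R(D)$, then
\[
t(L_1)\cdots t(L_r)=0\in\pi^{-r}(X).
\]
\end{prop}

We use the nilpotence theorem in its smash product form.

\begin{thm}[Devinatz--Hopkins--Smith {\cite[Theorem 1]{DHS}}]\label{thm:DHS}
Let $\tau\colon F\to \Sph$ be a map from a finite spectrum such that $MU\wedge\tau$ is null. Then $\tau^{\wedge k}\colon F^{\wedge k}\to\Sph$ is null for all sufficiently large $k$.
\end{thm}

\subsection{Decomposing a class on a product}

Choose base points in the $X_i$. Let $q_i\colon X\to X$ replace the $i$-th coordinate by the base point. The $q_i^*$ are commuting idempotents on $\pi^*(X)$.

\begin{defn}
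For $x\in\pi^*(X)$ and $A\subset\{1,\dots,N\}$, put
\[
x_A=\prod_{i\in A}(1-q_i^*)\prod_{i\notin A}q_i^*\;x .
\]
\end{defn}

Then $x=\sum_Ax_A$. The product in Proposition \ref{prop:product} is therefore a sum of terms
\begin{equation}\label{eqn:term}
t(L_1)_{A_1}\cdots t(L_r)_{A_r}.
\end{equation}

\begin{lem}\label{lem:incidence}
Suppose that each $X_i$ is covered by $c+1$ open sets whose inclusions in $X_i$ are null-homotopic. If the term (\ref{eqn:term}) is nonzero, then $\sum_k|A_k|\leq cN$.
\end{lem}

\begin{proof}
Let $U\subset X_i$ be one of these open sets, and let $j$ be the inclusion of its preimage in $X$. Since $X_i$ is connected, $j$ is homotopic to $q_ij$. Hence $j^*x_A=0$ for every class $x$ and every set $A$ containing $i$. By Lemma \ref{lem:cover}, the term (\ref{eqn:term}) vanishes if $i$ belongs to $c+1$ of the sets $A_k$. In a nonzero term, each $i$ thus belongs to at most $c$ of them.
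\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Let $F=\Sigma\Sigma^\infty\CP^{D^2}_+$, and let $\tau\colon F\to\Sph$ be the restriction of $t$. All cells of $F$ have odd dimension, so $MU^0(F)=0$ and $MU\wedge\tau$ is null. By Theorem \ref{thm:DHS}, there is an integer $k_0$, depending only on $D$, such that $\tau^{\wedge k_0}$ is null. We take $R(D)=2k_0$.

Suppose that a term (\ref{eqn:term}) is nonzero. A finite connected complex of dimension at most $D$ is covered by $D+1$ open sets with null-homotopic inclusions. Lemma \ref{lem:incidence} therefore gives
\[
\sum_k|A_k|\leq DN\leq Dr .
\]
It follows that $|A_k|\leq 2D$ for at least $r/2\geq k_0$ values of $k$.

Fix such a $k$. The map $\prod_{i\notin A_k}q_i$ factors through $\prod_{i\in A_k}X_i$, which has dimension at most $2D^2$. The pullback of $L_k$ along this map is thus classified by a map to $\CP^{D^2}$. Consequently $\prod_{i\notin A_k}q_i^*\,t(L_k)$, viewed as a map $\Sigma\Sigma^\infty X_+\to\Sph$, factors through $\tau$. The class $t(L_k)_{A_k}$ is obtained from it by precomposition with a stable self-map, so it too factors through $\tau$.

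A cup product of $k_0$ such classes factors through $\tau^{\wedge k_0}$ and is zero. This contradicts the choice of the term.
\end{proof}

\subsection{Application to Lie groups}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $G$ have rank $r$ and $N$ simple factors, so that $N\leq r$. A maximal torus $T$ contains the center of $G$. Hence $G/T$ is the product of the flag manifolds of the simple factors. There are finitely many simple types of rank at most $m$, so these flag manifolds have dimension at most some $D=D(m)$. By Lemma \ref{lem:torus} and Proposition \ref{prop:product}, we may take $r(m)=R(D(m))$.

Now let $m=1$, so that $G/T=(S^2)^N$. Suppose that a term (\ref{eqn:term}) is nonzero. Let $z$ be the number of empty sets among the $A_k$, and $s$ the number of singletons. Lemma \ref{lem:incidence} applies with $c=1$, and gives
\[
s+2(r-s-z)\leq\sum_k|A_k|\leq N\leq r .
\]
Thus $r\leq s+2z$.

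If $A_k$ is empty, then $t(L_k)_{A_k}$ comes from $\pi_1\Sph$. If $A_k$ is a singleton, then $t(L_k)_{A_k}$ is pulled back from $\widetilde\pi^{-1}(S^2)$, and so it is the product of an element of $\pi_3\Sph$ with a class in $\pi^2(X)$. Since $\pi_4\Sph=0$, we have $z\leq 3$, and $z$ and $s$ cannot both be positive. Since $\pi_{12}\Sph=0$, we have $s\leq3$. It follows that $r\leq 6$. So every term vanishes when $r\geq7$.
\end{proof}

In particular, every group in Example \ref{exm:codes} with $N\geq 7$ is a framed boundary.

\begin{proof}[Proof of Corollary \ref{cor:reduce}]
The conjecture clearly implies the assertion. Conversely, suppose that the $2$-component of $[G]$ vanishes whenever $G$ has a simple factor of rank greater than $m$. We may assume that $m\geq 8$. Such a factor is classical, so Theorem \ref{thm:odd}(1) shows that $[G]=0$ for these groups. All other compact connected groups of rank at least $r(m)$ bound by Theorem \ref{thm:small}.
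\end{proof}

\end{document}
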